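\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{theorem}{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ib}{\bar\imath}
\newcommand{\jb}{\bar\jmath}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{\bf Universal Vassiliev invariants of links in $3$-manifolds glued from slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lieberum's theorems on universal Vassiliev invariants of links in $\Sigma\times[0,1]$, where $\Sigma$ is a compact surface with boundary or the projective plane, and in $S^1\times S^2$. In every case we cut the manifold into slabs $\C\times[0,1]$, take the Kontsevich integral of the resulting tangle, and let the ends of the tangle contract. No associators, parenthesized tangles or link diagrams are used. The invariants are made rational by linear algebra, and they are compatible with finite coverings.
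\end{abstract}

\section*{Introduction}

Kontsevich's integral identifies the Vassiliev invariants of links in $\R^3$ with linear forms on chord diagrams (\cite{Kon}, \cite{BN}). Goryunov carried the integral over to knots in the solid torus (\cite{Gor}). Andersen, Mattes and Reshetikhin found a universal invariant of links in $\Sigma\times I$, where $I=[0,1]$ and $\Sigma$ is an oriented surface with boundary (\cite{AMR}). Habiro and Massuyeau gave a closely related construction for tangles in oriented handlebodies (\cite{HM}). Non-orientable surfaces, the projective plane $P^2$, the manifold $S^1\times S^2$ and finite coverings were treated by Lieberum (\cite{Lie}), and we know of no other proof of his results.

The last three papers start from the combinatorial form of the integral, a functor on parenthesized tangles built from a Drinfeld associator. The proof in \cite{Lie} needs an even rational associator and the resulting symmetries of the functor. It checks a list of moves on diagrams in a surface with bands, makes one further computation with associators for $P^2\times I$ and another for $S^1\times S^2$, and rebuilds the invariant on ribbon graphs to deal with coverings.

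In this paper a single construction covers
\begin{itemize}
\item $\Sigma\times I$ for every compact connected surface with boundary, orientable or not,
\item $P^2\times I$,
\item $S^1\times S^2$ and the non-orientable $S^2$-bundle over $S^1$.
\end{itemize}
Each of these manifolds can be glued from slabs $\C\times I$ along horizontal discs by maps $z\mapsto c-z$. Such a map preserves the form $d\log(z_i-z_j)$. So when a link moves, the terms of the Knizhnik--Zamolodchikov equation on the two sides of a disc cancel. What remains are the terms that join different discs, and these become negligible when the discs are made small. A non-orientable handle is obtained by gluing two discs on the same side of a slab, and requires no separate argument. Compatibility with coverings comes down to the fact that the integral is group-like.

Apart from general position, the proof of the main theorems uses only Kontsevich's theorem for tangles in $\C\times\R$ (Fact~\ref{f:K}). Several ingredients are borrowed. Chord diagrams as homotopy classes of maps come from \cite{AMR}. Contracting groups of ends is the device by which Le and Murakami pass to parenthesized tangles (\cite{LM2}). Proposition~\ref{p:psi}, the deduction of the theorems from Lemma~\ref{l:main}, and the second case of Lemma~\ref{l:cancel} follow \cite{Lie}; we include their proofs. Lemma~\ref{l:descent} is a linear version of the familiar descent of formality by lifting the grading (compare \cite{Sul}, \S12).

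Theorems~\ref{t:1} and~\ref{t:2} are the main theorems of \cite{Lie}. Theorems~\ref{t:3} and~\ref{t:4} are the covering theorems of \cite{Lie} for the invariants constructed here. Both constructions involve choices, and we do not claim that they give the same series.

Sections~\ref{s:defs} and~\ref{s:psi} contain the definitions and the map from chord diagrams to links. The main results are stated in Section~\ref{s:main}. Section~\ref{s:K} recalls the Kontsevich integral, and Section~\ref{s:slab} establishes the cancellation described above. The invariant is constructed over $\C$ in Section~\ref{s:ZC} and over $\Q$ in Section~\ref{s:ZQ}. Coverings are the subject of Section~\ref{s:cover}.

\section{Links and chord diagrams in a $3$-manifold}\label{s:defs}

Let $M$ be a connected $3$-manifold. We use smooth links, which in dimension three is no restriction. Let $\LL(M)$ be the $\Q$-vector space with basis the isotopy classes of oriented links in $M$. A singular link with a local orientation of $M$ at each double point gives an element of $\LL(M)$: replace each double point by the positive minus the negative crossing. The elements coming from $n$ double points span $\LL_n(M)$. Put
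$$
\gr\LL(M)=\bigoplus_n\LL_n(M)/\LL_{n+1}(M),\qquad
\V(M)=\bigcup_n\big(\LL(M)/\LL_{n+1}(M)\big)^*.
$$
The comultiplication $\Delta(L)=L\otimes L$ is filtered. It makes $\gr\LL(M)$ a coalgebra, and its dual is the pointwise product on the space $\V(M)$ of Vassiliev invariants.

A {\em chord diagram in $M$} of degree $n$ consists of a closed oriented $1$-manifold (the skeleton) with $n$ chords attached, a map of this graph to $M$, and an orientation of $M$ along each chord. Diagrams are taken up to homeomorphism and homotopy.

\begin{defi}
The graded $\Q$-vector space $\Ab(M)$ is spanned by the chord diagrams in $M$. Reversing the orientation along one chord changes the sign of a diagram, and the following two relations are imposed in every oriented ball in $M$.

{\rm (4T)} Fix one end of a chord, and place its other end just before or just after either end of a second chord. The sum of the two diagrams ``before'' equals the sum of the two diagrams ``after''.

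{\rm (FI)} A diagram is zero if one of its chords joins the ends of an arc of the skeleton that lies in the ball and contains no other chord end.
\end{defi}

This is the space of labeled chord diagrams of \cite{Lie}. To see this, pull all chords into an oriented ball around a base point. Label each arc between consecutive chord ends by its class in $\pi_1(M)$, and each circle without chords by its conjugacy class. Two labelings give homotopic maps exactly when they differ by dragging chords around loops. Dragging a chord around $s$ multiplies the two incoming labels by $s$ on the right, the two outgoing labels by $s^{-1}$ on the left, and the orientation by the orientation character $\sigma(s)$. These rules are the relations (Rep) and ($\sigma$-Nat) of \cite{Lie}.

Let $S\subset M$ be a co-oriented embedded sphere, with an oriented collar on its negative side. Let $D$ be a diagram whose skeleton is transverse to $S$ and whose chords miss $S$, and let $x$ be a point of the skeleton in the collar. For each intersection point $j$ of the skeleton with $S$, let $e_j=\pm1$ be its sign, and let $D_j$ be $D$ with a new chord from $x$ to $j$ inside the collar. The {\em slide relation} is
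\begin{equation}\label{e:slide}
\sum_j e_jD_j=0 .
\end{equation}
If a finite set of spheres in $M$ has been specified, $\E(M)$ denotes the quotient of $\Ab(M)$ by their slide relations. It depends only on the isotopy classes of the spheres. In $\Sigma\times I$ we specify no sphere, so that $\E=\Ab$. In an $S^2$-bundle over $S^1$ we specify a fiber. The complement of the fiber is simply connected, so the points $j$ can serve as the only labels of $D$. Then (\ref{e:slide}) is the relation ($S^2$-slide) of \cite{Lie}, with the free end of the chord dragged into the collar.

The usual comultiplication $\Delta(D)=\sum D'\otimes D''$ distributes the chords of $D$ in all ways over two copies of the skeleton. It descends to $\E(M)$, because in each term of the coproduct of (\ref{e:slide}) the tensor factor that receives the new chord is again a slide relation.

\section{From chord diagrams to singular links}\label{s:psi}

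Contract the chords of a diagram $D$ of degree $n$ and put the result in general position. This gives a singular link $L_D$ with local orientations at its $n$ double points. Denote its resolution by $[L_D]\in\LL_n(M)$.

\begin{prop}\label{p:psi}
The assignment $D\mapsto[L_D]\bmod\LL_{n+1}(M)$ induces a surjective graded linear map $\psi_M:\E(M)\to\gr\LL(M)$.
\end{prop}
{\bf Proof:} Take two singular links with the same diagram. An isotopy carries the double points of the first along the tracks of the homotopy to those of the second, and makes the branches and the local orientations agree there. The remaining arcs and circles are homotopic relative to their ends, so they differ by isotopies and crossing changes. A crossing change alters $[L_D]$ by an element of $\LL_{n+1}(M)$. Hence $\psi_M$ is well defined on diagrams. It is surjective because every singular link is some $L_D$.

The two resolutions of a small kink are isotopic, which gives (FI). For the other relations, move an arc of a link with $n-1$ double points so that it returns to its initial position. The jumps at the crossing changes on the way add up to zero. Moving the arc once around a double point gives (4T), as in $\R^3$. For (\ref{e:slide}), arrange that near $S$ the link consists of straight strands through the points $j$ and of a finger whose tip contains $x$. Let the tip be an arc in a sphere parallel to $S$, and swing it once around this sphere with its ends fixed. It crosses each strand $j$ once, and up to a common sign the jump is $e_j[L_{D_j}]$. $\Box$

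\section{Main results}\label{s:main}

Let $\widehat\E(M)=\prod_n\E(M)_n$, and let $\E(M)^*$ be the graded dual algebra of $\E(M)$.

\begin{lemma}\label{l:main}
Let $M$ be one of the manifolds listed in the introduction. There is a linear map $Z_M:\LL(M)\to\widehat\E(M)$ such that for all chord diagrams $D$ and all links $L$
\begin{eqnarray}
Z_M([L_D])&=&D+\mbox{terms of higher degree},\label{e:univ}\\
\Delta Z_M(L)&=&Z_M(L)\,\widehat\otimes\,Z_M(L).\label{e:group}
\end{eqnarray}
\end{lemma}

The proof occupies Sections~\ref{s:K} to~\ref{s:ZQ}. In the next two theorems $Z_M$ may be any map with these properties, and $Z_M^*(w)=w\circ Z_M$.

\begin{theorem}\label{t:1}
Let $M=\Sigma\times I$, where $\Sigma$ is $P^2$ or a compact connected surface with non-empty boundary. Then $\psi_M:\Ab(M)\to\gr\LL(M)$ is an isomorphism of coalgebras, and $Z_M^*:\Ab(M)^*\to\V(M)$ is an isomorphism of algebras.
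\end{theorem}

\begin{theorem}\label{t:2}
Let $M$ be $S^1\times S^2$ or the non-orientable $S^2$-bundle over $S^1$. Then $\psi_M:\E(M)\to\gr\LL(M)$ is an isomorphism of coalgebras, and $Z_M^*:\E(M)^*\to\V(M)$ is an isomorphism of algebras.
\end{theorem}
{\bf Proof of Theorems~\ref{t:1} and~\ref{t:2}:} By (\ref{e:univ}), $Z_M$ is filtered and $\gr Z_M$ is a left inverse of the surjection $\psi_M$. So these two maps are mutually inverse. By induction on $n$, $Z_M$ induces isomorphisms $\LL(M)/\LL_{n+1}(M)\to\bigoplus_{k\le n}\E(M)_k$. Dualizing and taking the union over $n$ shows that $Z_M^*$ is bijective. By (\ref{e:group}), $\gr Z_M$ respects the comultiplications and $Z_M^*$ respects the products. $\Box$

\section{The Kontsevich integral of tangles}\label{s:K}

Give $\C\times\R$ the coordinates $(z,h)$ and its standard orientation. A {\em tangle} $T$ is a compact oriented $1$-submanifold of a region between two horizontal planes that meets these planes transversally and exactly in its ends. The ends may lie anywhere in the two planes. Let $\Ab(T)$ be the complex vector space of ordinary chord diagrams on $T$ modulo (4T) and (FI). It has finite dimension in each degree, and all limits and estimates are meant degree by degree. If $h$ is a Morse function on $T$, put
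$$
K_0(T)=\sum_{n\ge0}\frac1{(2\pi\sqrt{-1})^n}\int_{h_1<\dots<h_n}\ \sum_P(-1)^{\downarrow P}D_P\bigwedge_{k=1}^n d\log(z_k-z_k').
$$
Here $P$ runs over the choices of a pair of distinct points $\{z_k,z_k'\}$ of $T$ at each height $h_k$. The diagram $D_P$ has these pairs as chords, and $\downarrow\! P$ counts the chosen points at which $T$ runs downwards. Let $H$ be the value of $K_0$ on an unknot with two maxima, regarded as a series of diagrams on an interval, and let $\rho=H^{-1/2}$. Define $K(T)$ by inserting $\rho$ into $K_0(T)$ at every critical point. The following is classical (\cite{Kon}; \cite{BN}, Section~4; \cite{LM1}; \cite{CDM}, Chapter~8).

\begin{fact}\label{f:K}
(1) The integrals converge. The series $K(T)$ is invariant under isotopies that fix the ends, and is multiplicative under stacking of tangles.

(2) We have $\Delta K(T)=K(T)\,\widehat\otimes\,K(T)$.

(3) On the resolution of a singular tangle with chord diagram $D$, the value of $K$ is $D$ plus terms of higher degree.
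\end{fact}

We need three consequences of the integral formula. First, the reflection $h\mapsto-h$ multiplies the part of degree $n$ of $K_0$ by $(-1)^n$. It takes an unknot with two maxima to another such unknot. Hence $H$ and $\rho$ vanish in odd degrees.

Second, let the ends move. Put $\eta=1$ on the top plane and $\eta=-1$ on the bottom plane. For an end $i$, let $z_i$ be its position, and let $e_i=1$ if $T$ is directed towards $i$ and $e_i=-1$ otherwise. For distinct ends $i,j$ on the same plane, let $t_{ij}$ be the operator on $\Ab(T)$ that adds a chord next to these two ends and multiplies by $\eta e_ie_j$. In an isotopy $T_u$ with moving ends, $T_u$ is isotopic relative to its ends to $T_0$ with the braids traced by the ends stacked on both sides. This gives the Knizhnik--Zamolodchikov equation
\begin{equation}\label{e:KZ}
dK(T_u)=\frac1{2\pi\sqrt{-1}}\sum_{\{i,j\}}t_{ij}K(T_u)\;d\log(z_i-z_j).
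\end{equation}
Each $t_{ij}$ raises the degree. So, for fixed $T_0$, the part of degree $n$ of $K(T_u)$ is $O((1+\ell)^n)$, where $\ell$ bounds the total variations of the functions $\log(z_i-z_j)$.

Third, a narrow arc hardly interacts with other strands. A {\em layer} is a tangle that consists of vertical strands and one arc with a single critical point, whose two branches have horizontal positions $m\pm uv$. Here $m,v\in\C$, and $u$ increases from $0$ at the critical point to $1$ at the ends of the arc.

\begin{lemma}\label{l:layer}
Let $A$ be a layer in which $|v|$ is at most $\delta\le1/2$ times the distance from $m$ to the vertical strands. Then $K(A)$ differs by $O(\delta)$ from the skeleton of $A$ with $\rho$ inserted on the arc.
\end{lemma}
{\bf Proof:} The form $d\log(z-z')$ is zero for two vertical strands and is $du/u$ for the two branches. For a branch and a vertical strand it is bounded by $2\delta\,du\le du/u$. By (FI), in a non-zero term of $K_0(A)$ of degree $n\geq1$ the chord nearest to the critical point is of the last kind. The coefficient of such a term is therefore at most
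$$
2\delta\int_{0<u_1<\dots<u_n<1}du_1\,\frac{du_2}{u_2}\cdots\frac{du_n}{u_n}=2\delta.\qquad\Box
$$

\section{Tangles in a slab manifold}\label{s:slab}

\begin{defi}
Take finitely many copies of $\C\times I$, called {\em slabs}. In their boundary planes choose finitely many disjoint punctured discs
$$
W_a=\{z:0<|z-c_a|<r_a\},\qquad 0<r_a\le\infty,
$$
called {\em windows}, and an involution $a\mapsto\bar a$ with $r_{\bar a}=r_a$. A window with $\bar a=a$ must be the only window of its slab. Define $\tau:W_a\to W_{\bar a}$ by $\tau(c_a+w)=c_{\bar a}-w$. The {\em slab manifold} $M$ is the union of the open slabs $\C\times(0,1)$ and the windows, modulo $\tau$.

We also allow some of the open slabs to be {\em completed} to $\Ch\times(0,1)$, where $\Ch=\C\cup\{\infty\}$. The specified spheres of $M$ are the spheres $\Ch\times\{1/2\}$ of the completed slabs, co-oriented upwards.
\end{defi}

The involution $\tau$ has no fixed points, so $M$ is a $3$-manifold. The windows form a surface $F\subset M$. The orientations of the slabs agree across $W_a$ if $\eta$ has opposite signs on $W_a$ and $W_{\bar a}$, and disagree otherwise.

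Deleting the boundary of a $3$-manifold, or finitely many interior points, changes neither links nor chord diagrams. Up to such deletions, all manifolds of Lemma~\ref{l:main} are slab manifolds.
\begin{itemize}
\item For $\partial\Sigma\ne\emptyset$, the manifold $\Sigma\times I$ is a ball with $1$-handles. Take one slab with two windows for each handle. Put them on opposite planes if the handle is orientable, and both on the top plane if it is not.
\item For $P^2\times I$ take one slab with the single window $\C\setminus0$ on the bottom plane. This gives $\big((\C\times(-1,1))\setminus0\big)/\pm1\cong(\R^3\setminus0)/\pm1$.
\item For $S^1\times S^2$ take one completed slab, and pair the windows $\C\setminus0$ on its two planes. For the non-orientable bundle, glue a window on each plane of a completed slab to a window on the top plane of an ordinary slab. The ordinary slab is then a non-orientable handle joining the two sides of $S^2\times I$.
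\end{itemize}

Call a link $L\subset M$ {\em transverse} if it is transverse to $F$ and misses the lines $\infty\times(0,1)$. An isotopy through such links is also called transverse. Cutting $L$ along $F$ gives a tangle $T$ in the disjoint union of the slabs, and $\tau$ matches each end $i$ with an end $\ib$. We take $\Ab(T)$ and $K(T)$ to be the tensor products over the slabs. A chord diagram on $T$ becomes a chord diagram in $M$ when each chord is drawn inside its slab and given the orientation of that slab. Since slabs are simply connected, this defines a linear map
$$
\cl:\Ab(T)\longrightarrow\E(M)\otimes\C .
$$
It commutes with $\Delta$ and does not change during a transverse isotopy. Put
$$
J(L)=\cl K(T).
$$

\begin{lemma}\label{l:cancel}
If $i\ne j$ are ends in the same window, then $\cl\circ(t_{ij}+t_{\ib\jb})=0$.
\end{lemma}
{\bf Proof:} Suppose first that $j\ne\ib$. Push the new chord through the window. It becomes a chord between $\ib$ and $\jb$, and $e_{\ib}e_{\jb}=e_ie_j$. Either $\eta$ changes sign and the orientations of the slabs agree, or $\eta$ stays the same and the orientations disagree. In both cases we get exactly one minus sign.

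Now let $j=\ib$, so that the window is the only one of its slab. Given a diagram on $T$, attach one end of a new chord next to $i$, and let its other end run through all components of $T$ in this slab. The diagram changes only when the moving end passes an end of an old chord, and by (4T) the two changes caused by each old chord add up to zero. So the total change vanishes. It is the sum over the ends $k$ of $e_k$ times the diagram with the moving end at $k$, and the term $k=i$ is zero by (FI). Hence $\sum_{k\ne i}t_{ik}=0$. Adding the same identity for $\ib$ gives
$$
2t_{i\ib}+\sum_{k\ne i,\ib}(t_{ik}+t_{\ib\bar k})=0,
$$
and the first case shows that $\cl\circ\,t_{i\ib}=0$. $\Box$

\medskip

For ends in the same window we have $z_{\ib}-z_{\jb}=-(z_i-z_j)$, so the pairs $\{i,j\}$ and $\{\ib,\jb\}$ occur in (\ref{e:KZ}) with the same form. By Lemma~\ref{l:cancel} all these terms disappear when $\cl$ is applied. Thus every transverse isotopy $L_u$ satisfies
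\begin{equation}\label{e:key}
dJ(L_u)=\frac1{2\pi\sqrt{-1}}\,{\sum_{\{i,j\}}}'\cl\big(t_{ij}K(T_u)\big)\;d\log(z_i-z_j),
\end{equation}
where the sum runs only over pairs of ends in {\em different} windows of the same plane.

\section{The invariant $Z_M^\C$}\label{s:ZC}

Let $L$ be a transverse link in a connected slab manifold $M$. For $0<\varepsilon\le1$ move each end $c_a+w$ of its tangle along a straight line to $c_a+\varepsilon w$. This motion commutes with $\tau$, so it extends to a transverse isotopy of $L$. Call the resulting link $L_\varepsilon$ and its tangle $T_\varepsilon$. We write $\Ot(f)$ for a series that in each degree is $O(f\,|\log\varepsilon|^m)$ for some $m$, as $\varepsilon\to0$.

During the contraction each $\log(z_i-z_j)$ has total variation $O(|\log\varepsilon|)$, so $K(T_\varepsilon)=\Ot(1)$. Ends in different windows stay a bounded distance apart and move with bounded speed. Hence (\ref{e:key}) gives $\frac d{d\varepsilon}J(L_\varepsilon)=\Ot(1)$, which is integrable at $0$. So we can define
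$$
Z_M^\C(L)=\lim_{\varepsilon\to0}J(L_\varepsilon).
$$
In degree $n$ the limit is taken in the finite-dimensional space $\cl(\Ab(T)_n)$. Equation (\ref{e:key}) also gives the following estimate.

\begin{quote}
$(*)$ Suppose that for each $\varepsilon$ we have a transverse isotopy in which the ends stay within $O(\varepsilon)$ of the centers $c_a$ and travel a distance $O(\varepsilon)$, and that $K=\Ot(1)$ uniformly along it. Then $J$ changes by $\Ot(\varepsilon)$.
\end{quote}

\begin{prop}\label{p:inv}
The series $Z_M^\C(L)$ depends only on the isotopy class of $L$, and $Z_M^\C$ satisfies (\ref{e:univ}) and (\ref{e:group}).
\end{prop}
{\bf Proof:} Every link is isotopic to a transverse one. A generic isotopy between transverse links is composed of (a) transverse isotopies, (b) moves that push a small arc through $F$, creating or removing two intersection points, and (c) passages of a strand across a line $\infty\times(0,1)$.

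\smallskip

(a) For a transverse isotopy $L_u$, apply $(*)$ to the isotopy $u\mapsto(L_u)_\varepsilon$. The bound $K=\Ot(1)$ is uniform in $u$ by compactness.

\smallskip

(b) By (a) we may assume that the links $L$ and $L'$ before and after the move have the following form. There is a tangle $R$ whose ends are a $\tau$-invariant set $X$ and two more points $\alpha,\beta$ of a window $W$. The segment $[\alpha,\beta]$ lies in $W$ and misses $X$ and $\tau[\alpha,\beta]$. The tangle of $L$ is $AR$, where $A$ is a layer stacked on the plane of $W$ whose arc joins $\alpha$ to $\beta$. The tangle of $L'$ is $A'R$, where $A'$ is a layer stacked on the plane of $\tau W$ whose arc has its ends $\tau\alpha,\tau\beta$ on the outer face. In both layers all other strands are vertical.

Contract the ends of $R$ by the factor $\varepsilon$ as above. Then move $\beta$ straight towards $\alpha$ until their distance has shrunk by a second factor $\varepsilon$. Let $R_\varepsilon$ be the resulting tangle, and let $A_\varepsilon,A'_\varepsilon$ be the corresponding layers. All total variations of the functions $\log(z_i-z_j)$ are still $O(|\log\varepsilon|)$. So $K=\Ot(1)$ throughout this motion, both for $R$ and for $A'R$. The tangle $A_\varepsilon R_\varepsilon$ is isotopic to the tangle of $L_\varepsilon$ relative to its ends. The tangle $A'_\varepsilon R_\varepsilon$ arises from that of $L'_\varepsilon$ by moving $\beta$ and $\tau\beta$ a distance $O(\varepsilon)$, so $(*)$ applies. Therefore
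$$
J(L_\varepsilon)=\cl\big(K(A_\varepsilon)K(R_\varepsilon)\big),\qquad
J(L'_\varepsilon)=\cl\big(K(A'_\varepsilon)K(R_\varepsilon)\big)+\Ot(\varepsilon).
$$
The arcs of the two layers have width $O(\varepsilon^2)$, and their distance from the vertical strands is at least a constant times $\varepsilon$. By Lemma~\ref{l:layer}, at the cost of an error $\Ot(\varepsilon)$ we may replace $K(A_\varepsilon)$ and $K(A'_\varepsilon)$ by their skeletons with $\rho$ on the arc. Then both expressions are $K(R_\varepsilon)$, closed up by $\tau$ on $X$ and by a short arc between $\alpha$ and $\beta$ that carries $\rho$. The only difference is the side of $F$ on which this arc lies. Pulling it through $F$ either preserves the orientations along all chords of $\rho$ or reverses all of them, and $\rho$ is even. Hence $J(L_\varepsilon)-J(L'_\varepsilon)=\Ot(\varepsilon)$, which tends to $0$.

\smallskip

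(c) By (a) we may assume that the move inserts a pure braid $B$ at a regular level of a completed slab. In $B$ one strand $i$ runs out towards $\infty$, goes once around it and returns the same way, while the other strands stay at fixed points $z_j$. The series $K(B)$ is the holonomy along this loop of the form
$$
\frac1{2\pi\sqrt{-1}}\sum_{j\ne i}t_{ij}\,\frac{dz}{z-z_j},
$$
where the $t_{ij}$ are now regarded as diagrams on $B$. Modulo the two-sided ideal generated by $r=\sum_{j\ne i}t_{ij}$, this form is holomorphic at $\infty$, so the holonomy is $1$. Let $y_1$ and $y_2$ be any diagrams on the rest of the tangle below and above this level. Up to sign, $\cl(y_2\,r\,y_1)$ is the left side of (\ref{e:slide}) for the level sphere, with $x$ on the strand $i$; the missing term $j=i$ is zero by (FI). So $\cl(y_2K(B)y_1)=\cl(y_2y_1)$, and the move leaves $J(L_\varepsilon)$ unchanged for every $\varepsilon$.

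\smallskip

Finally, choose $L_D$ transverse, with its double points inside the slabs. All its resolutions have the same ends. By parts (3) and (2) of Fact~\ref{f:K}, the map $L\mapsto J(L_\varepsilon)$ satisfies (\ref{e:univ}) and (\ref{e:group}) for every $\varepsilon$. Both equations pass to the limit. $\Box$

\section{The invariant $Z_M$}\label{s:ZQ}

It remains to make the coefficients rational. Let $V=V_0\supset V_1\supset\cdots$ be a filtered $\Q$-vector space. A {\em splitting} of $V$ is a $\Q$-linear map $Z:V\to\prod_n(\gr_nV\otimes\C)$ that sends each $v\in V_n$ to its class in $\gr_nV$ plus terms of higher degree. It is {\em rational} if its values lie in $\prod_n\gr_nV$. Tensor products of splittings are splittings for the tensor product filtration.

\begin{lemma}\label{l:descent}
One can assign to every splitting $Z$ a rational splitting $Z^\Q$ of the same space, with the following properties.

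(1) Let $Z,Y$ be splittings of $V,V'$. Let $f:V\to V'$ be linear, and let $g:\gr V\to\gr V'$ be linear and degree preserving. If $Yf=gZ$, then $Y^\Q f=gZ^\Q$.

(2) $(Z\otimes Y)^\Q=Z^\Q\otimes Y^\Q$.

(3) If $Z$ is rational, then $Z^\Q=Z$.
\end{lemma}
{\bf Proof:} Fix a $\Q$-linear map $\lambda:\C\to\Q$ with $\lambda(1)=1$. The construction below is compatible with the quotients $V/V_{m+1}$, so we may assume that the filtration is finite. Then $Z$ extends to an isomorphism $V\otimes\C\to\gr V\otimes\C$. Let $E$ be multiplication by $n$ in degree $n$, and define
$$
\partial_Z:V\to V,\qquad\partial_Z(v)=(\mathrm{id}\otimes\lambda)\big(Z^{-1}EZ(v)\big).
$$
This operator preserves the filtration and acts on $\gr_nV$ as multiplication by $n$. So it is annihilated by a product of distinct factors $\partial_Z-n$. Hence $V$ is the direct sum of its eigenspaces, and the eigenspace for $n$ lies in $V_n$ and projects isomorphically onto $\gr_nV$. Let $Z^\Q$ be the sum of these isomorphisms.

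In (1), the equation $Yf=gZ$ shows that $f$ is filtered, that $g=\gr f$, and that $f$ intertwines $Z^{-1}EZ$ with $Y^{-1}EY$. As $f$ is defined over $\Q$, it intertwines $\partial_Z$ with $\partial_Y$. So it preserves the eigenspaces, which proves (1). Part (2) follows from $\partial_{Z\otimes Y}=\partial_Z\otimes1+1\otimes\partial_Y$. In (3) we have $\partial_Z=Z^{-1}EZ$. $\Box$

\medskip

{\bf Proof of Lemma~\ref{l:main}:} Let $M$ be any connected slab manifold. Since $Z_M^\C$ satisfies (\ref{e:univ}), the surjection $\psi_M$ is injective. Use it to identify $\E(M)$ with $\gr\LL(M)$. Then $Z_M^\C$ is a splitting of $\LL(M)$, and we define $Z_M=(Z_M^\C)^\Q$. This is again a splitting, so it satisfies (\ref{e:univ}). Equation (\ref{e:group}) for $Z_M^\C$ says that $(Z_M^\C\otimes Z_M^\C)\Delta=\Delta Z_M^\C$. By parts (1) and (2) of Lemma~\ref{l:descent}, the same holds for $Z_M$. $\Box$

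\section{Finite coverings}\label{s:cover}

Let $p:N\to M$ be a $d$-fold covering of connected $3$-manifolds. In $N$ we specify the lifts of the specified spheres of $M$. For an $S^2$-bundle over $S^1$ these lifts are parallel fibers, so $\E(N)$ keeps its earlier meaning.

For a link $L$ put $p^*L=p^{-1}(L)$. For a chord diagram $D$ define $p^*D$ by pulling back the skeleton and summing over all ways of choosing one of the $d$ lifts of each chord, with the lifted orientation. The relations (FI) and (\ref{e:slide}) lift to sums of relations of the same kind. In the lift of (4T), the terms with both chords over the same ball form relations (4T), and the others cancel in pairs. So we obtain a map $p^*:\E(M)\to\E(N)$. Written in labels, it is the map $\pi_1(p)^*$ of \cite{Lie}. The coset representatives used there are the paths along which the lifted chords are pulled to the base point.

Now let $M$ be a slab manifold. Each slab together with its windows is simply connected, so it lifts to $d$ copies of itself, and these are glued by lifts of $\tau$. A lifted window can be paired with itself only if its image is. Thus $N$ is a slab manifold too, and we use this structure to define $Z_N$. The next theorem applies to all manifolds of Lemma~\ref{l:main}, and to all $I$-bundles over compact surfaces with boundary, since these are balls with $1$-handles.

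\begin{theorem}\label{t:3}
For every finite connected covering $p:N\to M$ of a slab manifold we have $Z_N\circ p^*=p^*\circ Z_M$.
\end{theorem}
{\bf Proof:} For a transverse link $L$, the tangle of $(p^*L)_\varepsilon=p^*(L_\varepsilon)$ consists of $d$ copies of $T_\varepsilon$. Let $\Delta_d$ be the iterated comultiplication, which distributes chords over $d$ copies. By definition $p^*\circ\cl=\cl\circ\,\Delta_d$. So part (2) of Fact~\ref{f:K} gives
$$
p^*J(L_\varepsilon)=\cl\big(K(T_\varepsilon)^{\otimes d}\big)=J\big((p^*L)_\varepsilon\big).
$$
Let $\varepsilon\to0$ and apply part (1) of Lemma~\ref{l:descent}. $\Box$

\medskip

The last theorem uses one more classical result: the Kontsevich integral of a link in $\R^3$ has rational coefficients (\cite{LM2}).

\begin{theorem}\label{t:4}
Let $p:S^2\times I\to P^2\times I$ be the double covering, and regard $S^2\times I$ as a spherical shell in $\R^3$. Then $Z_{S^2\times I}(L)=K(L)$ for all links $L\subset S^2\times I$. Consequently $p^*Z_{P^2\times I}(L)=K(p^{-1}(L))$ for all links $L\subset P^2\times I$.
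\end{theorem}
{\bf Proof:} The double covering $N$ consists of two slabs glued along one pair of windows. Identify it with $(\C\times(-1,1))\setminus0$ by the identity on the first slab and by $(z,h)\mapsto(-z,-h)$ on the second. The latter map multiplies the part of degree $n$ of $K$ by $(-1)^n$. It also reverses the orientation, which contributes another factor $(-1)^n$ in $\cl$. By multiplicativity, $J(L_\varepsilon)=K(L_\varepsilon)=K(L)$. So $Z_N^\C=K$ is rational, and $Z_N=K$ by part (3) of Lemma~\ref{l:descent}. The second statement now follows from Theorem~\ref{t:3}. $\Box$

\end{document}
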